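\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[title]{appendix}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\allowdisplaybreaks

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Single Converse for Secrecy in MIMO Networks\\ with No Eavesdropper CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
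\maketitle

\begin{abstract}
We revisit the multiple-input multiple-output (MIMO) wiretap channel with a helper (WTH) and the two-user MIMO multiple access wiretap channel (MAC-WT), with $N$ antennas at every legitimate terminal and $K$ antennas at an eavesdropper whose fading gains are hidden from the transmitters. Mukherjee and Ulukus showed that $\max\left(\frac12(2N-K),0\right)$ is the optimal sum secure degrees of freedom (s.d.o.f.) of linear schemes. For arbitrary schemes they obtained the same value when $K\le N$ or $K\ge 2N$, and a weaker upper bound in between. Their proof has three separate converses and relies on the least alignment lemma. We replace these by one short, self-contained argument, in which the eavesdropper samples the channel input from its posterior distribution. The argument also removes the remaining gap: the same formula gives the optimal sum s.d.o.f.\ of both channels for all $N$ and $K$, with no restriction on the encoders.
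\end{abstract}

\section{Introduction}

We study two fast fading networks in which two transmitters share a channel to one legitimate receiver and one eavesdropper. In the MIMO multiple access wiretap channel (MAC-WT), both transmitters have confidential messages. In the MIMO wiretap channel with a helper (WTH), only the first does. Each legitimate terminal has $N$ antennas and the eavesdropper has $K$. There is channel state information at the transmitters (CSIT) for the legitimate links only. Our aim is a simple proof of the theorem of Mukherjee and Ulukus \cite[Theorem 1]{MU} on the sum secure degrees of freedom (s.d.o.f.) of these networks.

A two-slot linear scheme attains $\frac12(2N-K)$, and the difficulty lies in the converse. Reference \cite{MU} gives three of them. The first, for $K\le N$, combines entropy symmetry with the \emph{least alignment lemma} \cite{LA}, whose own proof passes to a deterministic channel and counts aligned image sets \cite{DJ}. The second is a rank argument for linear schemes with $N\le K\le 2N$. The third bounds arbitrary schemes in that regime by $\min\left(\frac N2,\frac{2N(2N-K)}{4N-K}\right)$.

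We give one converse for all of these cases. Let the eavesdropper guess the channel input by sampling from its posterior distribution, and suppose that the guess is off by about $2^{J(t)}$ in slot $t$. We round the true input to a grid of that width and give the result to the legitimate receiver. The eavesdropper essentially knows the rounded input, so it carries no secret information. Write $D=\sum_t\E J(t)$. Below the grid, the legitimate receiver can resolve at most about $ND$ bits. The eavesdropper resolves at least about $KD$ bits there, because its gains are independent of the input. Secrecy forces these $KD$ bits to be jamming. One of the two transmitters supplies at least half of them, and the legitimate receiver sees that half. At most $(N-\frac K2)D$ bits are left for the messages.

Making this count rigorous takes only the chain rule, maximum entropy bounds and the Donsker--Varadhan inequality. We do not use entropy symmetry, a deterministic channel model or aligned image sets, and we do not distinguish regimes of $K$. The least alignment bound comes out as a by-product. The result is also stronger than that of \cite{MU}, since it is tight for arbitrary schemes when $N<K<2N$.

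\emph{Related Work:} Cooperative jamming for the MAC-WT channel goes back to \cite{TY}. With eavesdropper CSIT, the s.d.o.f.\ is found in \cite{XU} for single antennas, in \cite{NY} for the MIMO WTH, and in \cite{MUfull} for the MIMO MAC-WT channel. Reference \cite{MXU} treats single antennas without eavesdropper CSIT. The closest work is \cite{MU}, and our achievable scheme is the one given there, with explicit precoders. Our comparison of the jamming at the two receivers follows the \emph{secrecy penalty} and \emph{role of a helper} lemmas of \cite{XU}. The value $\frac12(2N-K)$ is also stated in \cite{AKEM} for a related model. The converse there is a count of signal dimensions, which starts from the premise that the signals fill all $K$ dimensions at the eavesdropper. We know of no earlier proof for arbitrary codes when $N<K<2N$.

Several of our tools come from elsewhere. Two points at distance $\rho$ have nearby images under a random linear form with probability $O(1/\rho)$. This fact underlies both \cite{DJ} and Kaufman's proof of the projection theorem \cite{Kau}. Lutz and Stull \cite{LS} use it, as we do, in the form that two such points reveal information about the direction of projection. Resampling from the posterior is standard in Bayesian inference, where it is known through the Nishimori identity \cite{LM}. Reference \cite{OAI} combines such \emph{replicas} with variational tests and distance bins to bound information in Gaussian regression. Splitting inputs at fixed power levels is central to \cite{DJsum}, and aligned images bounds are applied to secrecy in \cite{CJ}. In our proof the level is random and is chosen by the replica.

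\section{System Model}

We use the model of \cite{MU}. In slot $t$, the two receivers observe
\begin{align}
\Y(t)&=\bH_1(t)\X_1(t)+\bH_2(t)\X_2(t)+\N_1(t),\\
\Z(t)&=\G_1(t)\X_1(t)+\G_2(t)\X_2(t)+\N_2(t),
\end{align}
where $\X_i(t),\Y(t)\in\mathbb{R}^N$, $\Z(t)\in\mathbb{R}^K$, and the noises are white Gaussian with unit variance. All gains are i.i.d.\ across links and time, with a continuous distribution on a bounded interval $[-b,b]$. Here continuous means that there is a density, which need not be bounded. Every terminal learns $\bH_i(t)$ in slot $t$. The eavesdropper knows $\G_i(t)$, and the transmitters never do.

Dropping an index collects all its values. For example, $\X(t)=(\X_1(t),\X_2(t))\in\mathbb{R}^{2N}$, and $\X$ is the input over a block of $n$ slots. Likewise $\G(t)=[\G_1(t),\G_2(t)]$. We write $\Omega=(\Z,\G)$ for what the eavesdropper has in addition to $\bH$. Logarithms are to base 2, and $x^+=\max(x,0)$. The power constraint is $\sum_t\E\|\X_i(t)\|^2\le nP$.\footnote{The results are the same if $\E\|\X_i(t)\|^2\le P$ is required in every slot. The converse covers this case. In the scheme, one equalizes the power across pairs of slots by a uniformly random cyclic shift, which all terminals compute from the legitimate gains of one idle slot.}

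\subsection{Multiple Access Wiretap Channel and Wiretap Channel with a Helper}

The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$, and $W=(W_1,W_2)$. Transmitter $i$ computes its input from $W_i$, the legitimate gains and private randomness. Consequently,
\begin{equation}\label{eq:indep}
\begin{gathered}
(W_1,\X_1)\text{ and }(W_2,\X_2)\text{ are independent given }\bH,\\
(W,\X,\bH),\ \G,\ \N_1,\ \N_2\text{ are mutually independent.}
\end{gathered}
\end{equation}
A rate pair is achievable if the error probability at the legitimate receiver and the leakage $\frac1nI(W;\Omega|\bH)$ both vanish as $n\to\infty$. The sum s.d.o.f.\ $d_s$ is the supremum of $d_1+d_2$, where $d_i=\lim_{P\to\infty}R_i/(\frac12\log P)$ along achievable pairs. The WTH is the case in which $W_2$ is constant.

\subsection{Linear Secure Degrees of Freedom}

A linear scheme sends $\X_i(t)=\mathbf{P}_i(t)\bv_i+\Q_i(t)\bu_i$. The vector $\bv_i$ holds $m_i(n)$ information symbols, with $m_2(n)=0$ for the WTH, and $\bu_i$ holds artificial noise. The precoders may depend on the legitimate gains up to slot $t$, but not on $\G$. Stacking the $n$ slots gives
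\begin{align}
\Y=\A_Y\bv+\B_Y\bu+\N_1,\qquad \Z=\A_Z\bv+\B_Z\bu+\N_2 .
\end{align}
Decodability and secrecy require that, almost surely,
\begin{align}
\operatorname{rank}[\A_Y,\B_Y]-\operatorname{rank}\B_Y&=m_1(n)+m_2(n),\label{eq:dec}\\
L(n):=\operatorname{rank}[\A_Z,\B_Z]-\operatorname{rank}\B_Z&=o(n).\label{eq:sec}
\end{align}
The linear sum s.d.o.f.\ $d_s^{lin}$ is the supremum of $\lim_n (m_1(n)+m_2(n))/n$ over such schemes.

These ranks are pre-logs of mutual informations. Fix $n$ and suppose that the precoders are bounded. Take all symbols i.i.d.\ $\mathcal N(0,\alpha P)$, with $\alpha>0$ small enough for the power constraint. For a bounded random matrix $\A$, the ratio $\log\det(\mathbf I+\alpha P\A\A^T)/\log P$ converges boundedly to $\operatorname{rank}\A$. The Gaussian entropy formula therefore gives
\begin{align}\label{eq:rank}
\lim_{P\to\infty}\frac{I(\bv;\Y|\bH)}{\frac12\log P}=m_1(n)+m_2(n),\qquad
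\lim_{P\to\infty}\frac{I(\bv;\Omega|\bH)}{\frac12\log P}=\E L(n).
\end{align}

\section{Main Results}

\begin{Theo}\label{theo:main}
For the $N\times N\times N\times K$ WTH and MAC-WT channel with no eavesdropper CSIT, and for all $N\ge1$ and $K\ge0$,
\begin{align}
d_s=d_s^{lin}=\tfrac12(2N-K)^+ .
\end{align}
\end{Theo}

This contains every assertion of \cite[Theorem 1]{MU}. In particular, the upper bound stated there for $N\le K\le 2N$ follows because, in that regime,
\begin{align}
\frac{2N-K}{2}\le\min\left(\frac N2,\frac{2N(2N-K)}{4N-K}\right).
\end{align}
Either user can act as a helper for the other, so time sharing gives the whole region.

\begin{Cor}
The s.d.o.f.\ region and the linear s.d.o.f.\ region of the MAC-WT channel both equal $\{(d_1,d_2): d_1,d_2\ge0,\ d_1+d_2\le\frac12(2N-K)^+\}$.
\end{Cor}

With eavesdropper CSIT and $N\le K\le 2N$, the WTH has $\min(\frac N2,2N-K)$ s.d.o.f.\ \cite{NY}. Withholding that CSIT therefore causes a strict loss for every $N<K<2N$. The general bound in \cite{MU} detects this loss for $\frac{4N}3<K<2N$.

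\section{Proof of Theorem \ref{theo:main}}

Every scheme for the WTH is a scheme for the MAC-WT channel. We therefore prove achievability for the former and the converse for the latter.

\subsection{Achievable Scheme for the WTH}

Assume $K<2N$ and put $r=\lceil K/2\rceil\le N$. Let $\Q(1)$ and $\Q(2)$ be the $N\times K$ matrices that extract, respectively, the first $r$ and the last $r$ entries of a vector and pad them with zeros. Stacked, they form a $2N\times K$ matrix of rank $K$. Complete it to an invertible matrix with $2N-K$ further columns, whose upper and lower halves we call $\M(1)$ and $\M(2)$. For $\bv\in\mathbb{R}^{2N-K}$, $\bu_1,\bu_2\in\mathbb{R}^K$ and $t=1,2$, send
\begin{align}
\X_1(t)=c(t)\bH_1(t)^{-1}\big(\M(t)\bv+\Q(t)\bu_1\big),\qquad
\X_2(t)=c(t)\bH_2(t)^{-1}\Q(t)\bu_2,
\end{align}
where $c(t)=1/\max_i\|\bH_i(t)^{-1}\|$ keeps the precoders bounded. Then
\begin{align}
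\Y(t)=c(t)\big(\M(t)\bv+\Q(t)(\bu_1+\bu_2)\big)+\N_1(t),
\end{align}
so \eqref{eq:dec} holds with $m_1(2)=2N-K$. At the eavesdropper,
\begin{align}
\B_Z=\begin{bmatrix}\F_1(1)\Q(1)&\F_2(1)\Q(1)\\ \F_1(2)\Q(2)&\F_2(2)\Q(2)\end{bmatrix},
\qquad \F_i(t)=c(t)\G_i(t)\bH_i(t)^{-1}.
\end{align}
The determinant of $\B_Z$ is a nonzero polynomial in the entries of the $\F_i(t)$. Indeed, since $K-r\le r$, we can choose them so that slot 1 outputs the first $r$ entries of $\bu_1$ and the first $K-r$ entries of $\bu_2$, and slot 2 outputs all the other entries. Given $\bH$, the $\F_i(t)$ have a joint density. Hence $\B_Z$ is almost surely invertible, and $L(2)=0$. Repeating the scheme gives $d_s^{lin}\ge\frac12(2N-K)$.

Now draw the Gaussian vectors $\bu_1,\bu_2$ afresh in each pair of slots. This creates a memoryless wiretap channel with input $\bv$ and outputs $(\Y,\bH)$ and $(\Omega,\bH)$. By the wiretap coding theorem \cite{CK,BL}, every rate below $I(\bv;\Y|\bH)-I(\bv;\Omega|\bH)$ per use of this channel is achievable. By \eqref{eq:rank}, $d_s\ge\frac12(2N-K)$.

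\subsection{Converse}

From here on, all entropies and mutual informations are conditioned on $\bH$, which we omit. We write $a\lesssim a'$ for $a\le a'+n\,o(\log P)$, where the $o(\log P)$ term depends on neither $n$ nor the code. The same holds for the constants $C$ and $O(\cdot)$. We will show that any $(W,\X)$ satisfying \eqref{eq:indep} and the power constraint, with $W$ discrete or not, obeys
\begin{align}\label{eq:main}
I(W;\Y)\lesssim\Big(N-\frac K2\Big)^{+}\,\frac n2\log P+\frac32\,I(W;\Omega).
\end{align}

We use two elementary estimates. First, let $\V(t)\in\mathbb{R}^m$, and let $\N$ be unit white Gaussian noise independent of $(\V,T)$, where $T$ includes $\bH$. If $\hat\V(t)$ and $\rho(t)\ge0$ are functions of $T$ with $\E\big[\|\V(t)-\hat\V(t)\|^2\,\big|\,\rho(t)\big]\le\rho(t)^2$, then
\begin{align}\label{eq:gauss}
h(\V+\N|T)-h(\N)\le m\sum_t\E\log(1+\rho(t)).
\end{align}
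This holds because $h(\V+\N|T)\le\sum_t h(\V(t)-\hat\V(t)+\N(t)\,|\,\rho(t))$ and Gaussians maximize entropy. Second, if $\rho(t)\ge0$, $\sum_t\E\rho(t)^2=O(nP)$, and the events $B_t$ have probability at most $p$, then
\begin{align}\label{eq:rare}
\sum_t\E\big[\one_{B_t}\log(1+\rho(t))\big]\le p\,\frac n2\log P+O(n),
\end{align}
since $\log(1+\rho)\le\frac12\log P+2\rho/\sqrt P$ for $P\ge1$.

Using fresh randomness, draw a \emph{replica} $\X'$ from the conditional distribution of $\X$ given $(\Omega,\bH)$. Then $(\X',\Omega,\bH)$ has the same distribution as $(\X,\Omega,\bH)$, and $\X'$ is independent of $(W,\X)$ given $(\Omega,\bH)$. Define
\begin{align}
\Delta(t)=\X(t)-\X'(t),\qquad J(t)=\big\lceil\log(1+\|\Delta(t)\|)\big\rceil,\qquad D=\sum_t\E J(t).
\end{align}
Since $\sum_t\E\|\Delta(t)\|^2\le8nP$, estimate \eqref{eq:rare} with $p=1$ gives
\begin{align}\label{eq:D}
0\le D\le\frac n2\log P+O(n).
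\end{align}

We need two lemmas. The first expresses the absence of eavesdropper CSIT.

\begin{Lem}[Replica lemma]\label{lem:replica}
$I(\X;\X')+KD\lesssim I(\X;\Omega)$.
\end{Lem}

The second says that the two legitimate links, observed separately, reveal as much as the eavesdropper sees.

\begin{Lem}\label{lem:links}
$I(\X;\Omega|W)\lesssim I(\X_1;\Y|W,\X_2)+I(\X_2;\Y|W,\X_1)$.
\end{Lem}

They are proved in Appendices \ref{app:replica} and \ref{app:links}.

\subsubsection{All $K$: Converse with No Restrictions}

Round each input, coordinate by coordinate, to the grid chosen by the replica:
\begin{align}
S_i(t)=\big\lfloor 2^{-J(t)}\X_i(t)\big\rfloor,\qquad S=(J,S_1,S_2).
\end{align}
The variable $S$ is discrete with finite entropy, and $\N_1$ is independent of $(W,\X,S,\bH)$.

\emph{The eavesdropper nearly knows $S$.} A nonnegative integer random variable with mean $\mu$ has entropy at most $\log(e(1+\mu))$. By concavity and \eqref{eq:D},
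\begin{align}\label{eq:J}
H(J)\le n\log\big(e(1+D/n)\big)\lesssim0 .
\end{align}
As $\|\Delta(t)\|<2^{J(t)}$, each coordinate of $S_i(t)$ has at most three possible values given $(\X',J)$. Thus $H(S|\X')\le H(J)+2Nn\log3\lesssim0$. Also $H(S|\X)\le H(J)$. Data processing and Lemma \ref{lem:replica}, respectively, now give
\begin{align}
I(W;S)&\le I(W;\X')+H(S|\X')\lesssim I(W;\Omega),\label{eq:WS}\\
H(S)&\le I(\X;\X')+H(S|\X')+H(S|\X)\lesssim I(\X;\Omega)-KD.\label{eq:HS}
\end{align}

\emph{Given $S$, the receiver resolves at most $ND$ bits.} The pair $(S,\bH)$ determines the noiseless part of $\Y(t)$ to within distance $C2^{J(t)}$. By \eqref{eq:gauss},
\begin{align}\label{eq:total}
I(\X;\Y|S)\lesssim ND .
\end{align}

\emph{At least $KD/2$ of these bits are jamming.} For $\{i,j\}=\{1,2\}$, the chain rule gives
\begin{align}\label{eq:each}
I(\X;\Y|S,W)\ge I(\X_i;\Y|S,W,\X_j)\ge I(\X_i;\Y|W,\X_j)-H(S|\X_j).
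\end{align}
Since $S_j$ is a function of $(J,\X_j)$,
\begin{align}\label{eq:split}
H(S|\X_1)+H(S|\X_2)\le H(J,S_2)+\big(H(J)+H(S_1|J,S_2)\big)=H(S)+H(J).
\end{align}
Adding the two cases of \eqref{eq:each}, we obtain
\begin{align}
2I(\X;\Y|S,W)&\gtrsim I(\X;\Omega|W)-H(S)\label{eq:j1}\\
&=I(\X;\Omega)-H(S)-I(W;\Omega)\label{eq:j2}\\
&\gtrsim KD-I(W;\Omega).\label{eq:jam}
\end{align}
Here \eqref{eq:j1} uses Lemma \ref{lem:links}, \eqref{eq:split} and \eqref{eq:J}; \eqref{eq:j2} uses the Markov chain $W\to\X\to\Omega$; and \eqref{eq:jam} uses \eqref{eq:HS}.

Finally, $\Y$ is independent of $W$ given $(\X,S,\bH)$. Hence \eqref{eq:WS}, \eqref{eq:total} and \eqref{eq:jam} yield
\begin{align}
I(W;\Y)&\le I(W;S)+I(W;\Y|S)\\
&=I(W;S)+I(\X;\Y|S)-I(\X;\Y|S,W)\\
&\lesssim\Big(N-\frac K2\Big)D+\frac32\,I(W;\Omega).
\end{align}
Together with \eqref{eq:D}, this proves \eqref{eq:main}.

For an achievable rate pair at a fixed $P$, Fano's inequality gives $n(R_1+R_2)\le I(W;\Y)+o(n)$, and secrecy gives $I(W;\Omega)=o(n)$. Divide \eqref{eq:main} by $\frac n2\log P$, let $n\to\infty$, and then let $P\to\infty$. The result is $d_s\le\frac12(2N-K)^+$.

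We remark that \eqref{eq:total} implies $I(\X;\Y)\lesssim H(S)+ND$. With \eqref{eq:HS}, this gives $\min(1,\frac KN)\,I(\X;\Y)\lesssim I(\X;\Omega)$, which recovers the least alignment bound in the form used in \cite[Lemma 5]{MU}.

\subsubsection{All $K$: Converse with Linear Coding Strategies}

Fix a realization of the legitimate gains for which all $\bH_i(t)$ are invertible, \eqref{eq:dec} holds, and \eqref{eq:sec} holds for almost all $\G$. Almost every realization qualifies. Apart from \eqref{eq:indep}, the proof of \eqref{eq:main} uses only two properties of $\bH$: its entries are bounded, and $\max_{i,t}\Pr[\|\bH_i(t)^{-1}\|>\log P]\to0$. For fixed $n$, both hold for our fixed realization, and the precoders are constant matrices. Apply \eqref{eq:main} with $W_i=\bv_i$ and let $P\to\infty$. By \eqref{eq:rank},
\begin{align}
m_1(n)+m_2(n)\le\frac n2(2N-K)^++\frac32\,\E L(n).
\end{align}
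Since $0\le L(n)\le Kn$, \eqref{eq:sec} and bounded convergence give $\E L(n)=o(n)$. Hence $d_s^{lin}\le\frac12(2N-K)^+$, and Theorem \ref{theo:main} is proved.\footnote{The linear converse in \cite{MU} rests on its Lemma 6, according to which every secure linear scheme of positive s.d.o.f.\ fills $Kn+o(n)$ dimensions at the eavesdropper. As stated, that lemma fails for a scheme that is silent in half of the slots. Our argument does not use it.}

\section{Conclusions}

We showed that the MIMO WTH and the MIMO MAC-WT channel with no eavesdropper CSIT both have sum s.d.o.f.\ $\frac12(2N-K)^+$, and that linear schemes attain it. The single inequality \eqref{eq:main} gives all the converse statements of \cite{MU} and closes the gap left there for $N<K<2N$. It is obtained by rounding the inputs at the accuracy with which the eavesdropper can guess them, and counting bits below that level.

\begin{appendices}

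\section{Proof of Lemma \ref{lem:replica}}\label{app:replica}

Let $\g_k(t)\in\mathbb{R}^{2N}$ be the $k$th row of $\G(t)$. Then
\begin{align}
I(\X;\Omega)=I(\X';\Omega)&\ge I(\X';\X,\G)\label{eq:a1}\\
&=I(\X;\X')+I(\G;\X,\X')\label{eq:a2}\\
&\ge I(\X;\X')+\sum_{t=1}^n\sum_{k=1}^K I(\g_k(t);\Delta(t)).\label{eq:a3}
\end{align}
Here \eqref{eq:a1} is data processing, \eqref{eq:a2} uses $I(\G;\X)=0$, and \eqref{eq:a3} uses the independence of the rows. The rows are also independent of $\bH$, so removing the conditioning on $\bH$ can only decrease the terms of the sum. We bound them without it.

Fix $k$ and $t$, and abbreviate $\g=\g_k(t)$ and $\Delta=\Delta(t)$. Both $Z_k(t)-\g^T\X(t)$ and $Z_k(t)-\g^T\X'(t)$ are standard Gaussian, so
\begin{align}\label{eq:close}
\E|\g^T\Delta|\le2 .
\end{align}
A copy $\tilde\g$ of $\g$ that is independent of $\Delta$ is rarely so close to orthogonal to it. To quantify this, let $\mathcal A\subseteq[-b,b]^{2N}$ be the set on which the density of $\g$ is at most $\log P$. Note that $p=\Pr[\g\notin\mathcal A]\to0$ as $P\to\infty$. Put
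\begin{align}
\varphi(x,\delta)=\one_{\mathcal A}(x)\log(1+\|\delta\|)-|x^T\delta| .
\end{align}
For each $\delta\in\mathbb{R}^{2N}$, integrating first along the coordinate in which $\delta$ has the largest magnitude gives
\begin{align}\label{eq:ball}
\E\,2^{\varphi(\tilde\g,\delta)}\le1+\|\delta\|\,(\log P)\int_{[-b,b]^{2N}}2^{-|x^T\delta|}\,dx\le1+C\log P .
\end{align}
The Donsker--Varadhan inequality (see \cite{PW}) states that $I(\g;\Delta)\ge\E\varphi(\g,\Delta)-\log\E\,2^{\varphi(\tilde\g,\Delta)}$. With \eqref{eq:close} and \eqref{eq:ball}, it yields
\begin{align}
I(\g;\Delta)\ge\E J(t)-\E\big[\one_{\{\g\notin\mathcal A\}}\log(1+\|\Delta\|)\big]-3-\log(1+C\log P).
\end{align}
Sum over $t$ and $k$. The first terms add up to $KD$. By \eqref{eq:rare} and $p\to0$, the subtracted terms add up to at most $n\,o(\log P)$. Substituting into \eqref{eq:a3} proves the lemma.

\section{Proof of Lemma \ref{lem:links}}\label{app:links}

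Let $\U_i(t)=\bH_i(t)\X_i(t)+\tilde\N_i(t)$, where $\tilde\N_1,\tilde\N_2$ are new, independent, unit white Gaussian noises. By \eqref{eq:indep}, the right side of the lemma equals $I(\X_1;\U_1|W)+I(\X_2;\U_2|W)=I(\X;\U|W)$. Since $\G$ is independent of $(W,\X,\U,\bH)$,
\begin{align}
I(\X;\Omega|W)\le I(\X;\U|W)+I(\X;\Z|\U,W,\G).
\end{align}
It remains to show that the last term is negligible.

Let $B_t$ be the event that $\max_i\|\bH_i(t)^{-1}\|>\log P$. The $\bH_i(t)$ are almost surely invertible, so $q=\max_t\Pr[B_t]\to0$. Estimate $\G(t)\X(t)$ by $\sum_i\G_i(t)\bH_i(t)^{-1}\U_i(t)$ outside $B_t$, and by $0$ on $B_t$. Let $\rho(t)^2$ be the mean square error given $\bH$. Outside $B_t$ we have $\rho(t)\le C\log P$, and on $B_t$ we have $\rho(t)^2\le C\,\E[\|\X(t)\|^2\,|\,\bH]$. In particular $\sum_t\E\rho(t)^2=O(nP)$. By \eqref{eq:gauss} and \eqref{eq:rare},
\begin{align}
I(\X;\Z|\U,W,\G)\le Kn\log(1+C\log P)+Kq\,\frac n2\log P+O(n)\lesssim0,
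\end{align}
which proves the lemma.

\end{appendices}

\end{document}
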